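# Heteroskedastic PCA: the sharp leverage threshold and the minimax row-wise rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the column space of a low-rank matrix observed in heteroskedastic noise. Zhou and Chen proved row-wise guarantees that do not depend on the condition number, and asked whether the rank factor in their signal condition can be improved. We remove this factor. We also replace their incoherence condition by the requirement that all leverage scores stay below 1/2, and show that 1/2 is sharp. For sub-Gaussian noise we remove the superfluous logarithms and all assumptions on the right singular vectors. Finally, we determine the minimax row-wise error up to absolute constants, on a range of coherence that contains theirs. It can be polynomially smaller than their bound.

## 1. The problem and previous results

We observe
$$Y=X+E\in\mathbb R^{n\times m},\qquad X=U\Sigma V^\top,$$
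where $X$ has known rank $r$ and condition number $\kappa$. Write $P=UU^\top$, let $\|\cdot\|$ be the operator norm, and let $\|\cdot\|_{2,\infty}$ be the largest Euclidean norm of a row. We assume
$$\sigma_r(X)\ge\sigma,\qquad \|U\|_{2,\infty}\le\rho .$$
Thus $\rho^2$ bounds the leverage scores $P_{ii}$. The row-wise loss is the pseudometric
$$d(U',U)=\min_{R\in O(r)}\|U'R-U\|_{2,\infty}.$$
For a noise level $\omega$, put
$$\nu=\frac{\omega}{\sigma}+\frac{\omega^2\sqrt m}{\sigma^2},\qquad \zeta=\sqrt n\,\nu .$$
Up to constants, $\zeta\le c$ means $\sigma\ge C\omega[(nm)^{1/4}+\sqrt n]$. Let $\bar n=\max(n,m)$, and let $\zeta_{\log}$ be $\zeta$ with $\omega$ replaced by $\omega\log\bar n$. The coherence is $\mu=\max\{n\|U\|_{2,\infty}^2,\ m\|V\|_{2,\infty}^2\}/r$. Constants, including those in $\lesssim$, are absolute.

We use two noise models.

* **(SG)** The rows $E_i$ are independent, and $\mathbb E e^{\langle x,E_i\rangle}\le e^{\omega^2\|x\|^2/2}$ for all $x$. Entries within a row may be dependent.
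* **(ZC)** The entries are independent and centred, with variances at most $\omega^2$. Moreover $\mathbb P(|E_{ij}|>b)\le\bar n^{-12}$ for some $b\lesssim\omega\min\{(nm)^{1/4},\sqrt m\}/\log\bar n$. This is Assumption 2 of [ZC].

**Upper bounds.** HeteroPCA [ZCW] attains the optimal spectral rate for bounded $\kappa$. The row-wise bounds in [CLCPC, YCF, ALP] depend on $\kappa$. The best $\kappa$-free row-wise result we know for this problem is Theorem 2 of Zhou and Chen [ZC]. Under (ZC), if
$$\sigma\ge C\,r\,\omega\,[(nm)^{1/4}+\sqrt n]\log\bar n,\qquad \frac{\mu r}{n}\le\frac{c}{r^2},\tag{1}$$
then Deflated-HeteroPCA has spectral error $O(\zeta_{\log})$ and row-wise error $O(\sqrt{\mu r/n}\,\zeta_{\log})$. Condition (1) forces $r\lesssim n^{1/3}$.

Li and Shkolnik [LS] remove the factors of $r$ for the spectral norm, using relaxed minimum trace factor analysis. Their theorem needs $\rho<1/3$, keeps logarithms, and is not row-wise. Without noise, minimum trace factor analysis is exact when $\rho^2<1/2$ [SCPW].

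For symmetric matrices, Yan and Levin [YL] obtain a coherence-free entrywise rate, up to logarithms, in rank one with homoskedastic noise. Liu, Wang and Wang [LWW] bound the row-wise error and bias of ordinary eigenvectors under heteroskedastic noise. Neither result covers the unbalanced regime $\sigma\ll\omega\sqrt m$.

**Lower bounds.** The known orders are $\zeta$ for the spectral loss [CZ] and $\nu$ for the row-wise loss [CLCPC]. For symmetric matrices, the row-wise lower bound $\sqrt r\,\omega/\sigma$ is also known; see [YL].

## 2. New results

Let $\mathcal D(B)$ be the diagonal part of $B$, and let $\mathcal H(B)=B-\mathcal D(B)$. Put $G=\mathcal H(YY^\top)$. For $\tau>0$ define
$$B_\tau=\arg\min\{\operatorname{tr}B-\tau\log\det B:\ B\succ0,\ \mathcal H(B)=G\}.$$
This is a strictly convex, coercive problem in $n$ variables. It is the log-barrier form of minimum trace factor analysis.

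**Algorithm A** (parameters $\gamma\in(0,1/2)$ and $t\ge0$).

1. Try $\tau=\|G\|,\|G\|/2,\|G\|/4,\dots$ until $\lambda_r(B_\tau)\ge200\tau/\gamma$. Set $B^0=B_\tau$.
2. Perform $t$ HeteroPCA steps $B^{s+1}=G+\mathcal D(W\Lambda W^\top)$, where $(W,\Lambda)$ are the top $r$ eigenpairs of $B^s$.
3. Return the top $r$ eigenvectors $\hat U$ of $B^t$.

Eigenvalues are ordered algebraically. We treat the convex problems and eigendecompositions as solved exactly. On the events in our theorems, Step 1 takes $O(\log(\kappa/\gamma))$ trials. No knowledge of $\omega$, $\sigma$ or $\kappa$ is needed.

Fix $\ell\in[\log n,n]$ and put $k=r+\ell$.

**Theorem 1.** Assume (SG), $\rho^2\le\frac12-\gamma$ and $\zeta\le c\gamma^2$. With probability at least $1-e^{-10\ell}$,
$$\|\hat U\hat U^\top-P\|\lesssim\frac\zeta\gamma+e^{-\gamma t/8},\qquad 
d(\hat U,U)\lesssim\frac{\sqrt k\,\nu+\rho\zeta^2}{\gamma}+e^{-\gamma t/8}.$$

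**Theorem 2.** Assume (ZC), $\mu r/n\le\frac12-\gamma$ and $\zeta_{\log}\le c\gamma^2$. With probability $1-O(\bar n^{-10})$,
$$\|\hat U\hat U^\top-P\|\lesssim\frac{\zeta_{\log}}\gamma+e^{-\gamma t/8},\qquad 
d(\hat U,U)\lesssim\sqrt{\frac{\mu r}n}\,\frac{\zeta_{\log}}\gamma+e^{-\gamma t/8}.$$

With $\gamma=1/4$ and logarithmically many steps, Theorem 2 gives the bounds of [ZC] under the same noise assumption. Both extra powers of $r$ in (1) are gone, so the rank may be proportional to $n$.

A second estimator reduces the term $\rho\zeta^2$. For a partition of the rows into four blocks, a subscript $a$ denotes the rows in block $a$. Block indices are read modulo 4.

**Algorithm B.** All calls to Algorithm A use $\gamma=1/4$ and $t=0$.

1. Compute $\hat U$ by Algorithm A. Draw $\lceil20\ell\rceil$ independent partitions, each assigning the rows independently and uniformly to four blocks. Keep one that maximizes $\min_a\lambda_r(\hat U_a^\top\hat U_a)$.
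2. Run Algorithm A on each $Y_a$, and call the output $W_a$. Put $\hat V_a=Y_a^\top W_a$ and $\Gamma_b^{a,a'}=(Y_b\hat V_a)^\top(Y_b\hat V_{a'})$.
3. Put $T_1=I$. For $a\ne1$, let $a'<b$ be the two indices other than $1$ and $a$, and put $T_a=(\Gamma_b^{a',a})^{-1}\Gamma_b^{a',1}$.
4. Let $\Gamma$ be the symmetric part of $\sum_bT_{b+1}^\top\Gamma_b^{b+1,b+2}T_{b+2}$. Return $\check U$ with blocks $\check U_b=Y_b\hat V_{b+1}T_{b+1}\Gamma^{-1/2}$.

If a step of either algorithm is undefined, its output is arbitrary. This does not happen on the events used below.

**Theorem 3.** Assume (SG), $\rho^2\le c/\log(2r)$ and $\zeta\le c$. With probability at least $1-e^{-10\ell}$,
$$d(\check U,U)\lesssim\sqrt k\,\nu+\rho\,\frac{n\omega^2}{\sigma^2}.$$

Consider the class of all rank-$r$ models satisfying $\sigma_r(X)\ge\sigma$, $\|U\|_{2,\infty}\le\rho$ and (SG). Let $\mathfrak R$ be the infimum of those $x$ for which some estimator has $d\le x$ with probability at least $0.9$ throughout the class.

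**Theorem 4.**

(a) If $m\ge n$, $Cr/n\le\rho^2\le1/2$ and $\zeta\le c$, then
$$\mathfrak R\gtrsim\min\left\{\rho,\ \sqrt{r+\log n}\left(\frac\omega\sigma+\frac{\omega^2\sqrt m}{\sigma^2}\right)\right\}+\rho\,\frac{n\omega^2}{\sigma^2}.\tag{2}$$
If also $\rho^2\le c/\log(2r)$, the reverse inequality holds, so (2) is the minimax rate.

(b) Let $0<\gamma\le1/2$, $n\ge2r$ and $m\ge Cr$. If $\rho^2\ge\frac12+\gamma$ and $\sigma^2\le m\omega^2/(8\gamma)$, then $\mathfrak R\ge\gamma/2$.

So for $m\gg n$ there is a transition at leverage $1/2$. At any fixed leverage below it, consistency holds once $\sigma/(\omega(nm)^{1/4})\to\infty$. Above it, consistency requires $\sigma\gtrsim\omega\sqrt m$.

The gain in the rate can be polynomial. Take $r=1$, $m=n^2$, $\rho$ a small constant, $V$ incoherent, and $\sigma=C\omega n^{3/4}\log n$. The row-wise bound of [ZC] is then of constant order, while Theorem 3 gives $O(n^{-1/2})$.

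**Scope.** The matrix $\check U$ need not have orthonormal columns. Replacing it by the $d$-nearest matrix that does at most doubles the error.

For $c/\log(2r)<\rho^2\le\frac12-\gamma$ with $\gamma$ fixed, Theorem 1 still shows that (2) is tight when $n\rho^2\zeta^2\lesssim r+\log n$ or $\sigma\gtrsim\omega\sqrt m$. We do not determine the exact rate in the rest of that range.

Apart from standard tools, the only imported results are four noise estimates from [ZC]. They are used only for Theorem 2.

## 3. Deterministic analysis of Algorithm A

The algorithms are scale invariant and the upper bounds decrease in $\sigma$. In Sections 3–5 we therefore take $\sigma=\sigma_r(X)=1$.

Following [ZC], we absorb $EV$ into the signal. Put
$$F=EV,\quad A=U\Sigma+F,\quad M=AA^\top,\quad \Pi=I-VV^\top,\quad Z=\mathcal H(E\Pi E^\top).$$
Since $YY^\top=M+E\Pi E^\top$, we have $G=\mathcal H(M)+Z$.

The next lemma is a noise-stable counterpart of the recovery theorem in [SCPW]. It assumes nothing about the nonzero eigenvalues of $M$.

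**Lemma 5.** Let $\tilde P$ be the projector onto the range of $M$, and suppose $\max_i\tilde P_{ii}\le\frac12-\gamma$. If $\tau\ge4\|Z\|/\gamma$, then $B_\tau=M+Z+\Delta$, where $\Delta$ is diagonal and $0\preceq\Delta\preceq2\tau I$.

*Proof.* Rescale so that $\tau=1$, and put $z=\|Z\|\le\gamma/4$. Feasible matrices have the form $B=M+Z+\operatorname{diag}(s)$. We minimize the convex function $f(s)=\sum_is_i-\log\det B$, whose partial derivatives are $\partial_if=1-(B^{-1})_{ii}$.

On the box $[\gamma/2,1+z]^n$ we have $B\succeq\operatorname{diag}(s)-zI\succ0$. If $s_i=1+z$, this gives $(B^{-1})_{ii}\le1$, so $\partial_if\ge0$.

Now suppose $s_i=\gamma/2$. With $p=\tilde P_{ii}$, let $x=(I-\tilde P)e_i/(1-p)$. Then
$$Mx=0,\qquad x_i=1,\qquad \sum_{j\ne i}x_j^2=\frac p{1-p}\le1-2\gamma.\tag{3}$$
By Cauchy–Schwarz,
$$\frac1{(B^{-1})_{ii}}\le x^\top Bx\le\sum_j(s_j+z)x_j^2\le\frac\gamma2+z+(1+2z)(1-2\gamma)<1.$$
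Hence $\partial_if<0$.

These boundary signs force the gradient to vanish at the minimizer over the box. By convexity, that point is the global minimizer. ∎

For the rest of this section assume
$$\rho^2\le\tfrac12-\gamma,\qquad \|F\|+\|Z\|\le\varepsilon\le c\gamma^2.\tag{4}$$
Then $\lambda:=\lambda_r(M)\in[0.9,1.1]$ and $\|\tilde P-P\|\le\|F\|/\sigma_r(A)\le2\varepsilon$. In particular, $\tilde P_{ii}\le\frac12-\frac\gamma2$.

Call a diagonal matrix $\Delta$ *admissible* if $\delta:=\|\Delta\|\le\gamma/32$. For such $\Delta$, let $(W,\Lambda)$ be the top $r$ eigenpairs of $B=M+Z+\Delta$. Put $Q=I-WW^\top$ and $w=\|W\|_{2,\infty}$. Then
$$\Lambda\succeq\tfrac12I,\qquad \sigma_r(A^\top W)\ge\tfrac12,\qquad \|WW^\top-P\|\le4(\varepsilon+\delta),\qquad w^2\le\tfrac12-\tfrac\gamma2.\tag{5}$$
The first bound is Weyl's inequality. The second follows from $W^\top MW=\Lambda-W^\top(Z+\Delta)W$. The third follows from $(I-\tilde P)W=(I-\tilde P)(Z+\Delta)W\Lambda^{-1}$, and it implies the fourth.

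**Proposition 6.** Assume (4).

(a) Step 1 of Algorithm A stops after $O(\log(\kappa/\gamma))$ trials. Every iterate is $B^s=M+Z+\Delta_s$ with $\Delta_s$ admissible, and $\|\Delta_0\|\le\gamma/64$. Moreover,
$$\|\hat U\hat U^\top-P\|\lesssim\varepsilon/\gamma+e^{-\gamma t/8}.$$

(b) Suppose also that $\|F\|_{2,\infty}\le\alpha$ and that, for every admissible $\Delta$,
$$\|ZW\|_{2,\infty}\le\alpha+12\varepsilon(\delta+\varepsilon w).\tag{6}$$
Put $\theta=\|U^\top F\|+\|U^\top ZU\|+\varepsilon^2\le2\varepsilon$. Then
$$d(\hat U,U)\lesssim(\alpha+\rho\theta)/\gamma+e^{-\gamma t/8}.$$

*Proof.* **Initialization.** Let $K=200/\gamma$. Since $M_{ii}\le\tilde P_{ii}\|M\|\le\|M\|/2$, we have $1/4\le\|G\|\lesssim\kappa^2$.

For $\tau\ge8\varepsilon/\gamma$, Lemma 5 applies with margin $\gamma/2$ and gives $|\lambda_r(B_\tau)-\lambda|\le3\tau$. The first value in the sequence that is at most $\lambda/(K+3)$ exceeds $\lambda/(2K+6)\ge8\varepsilon/\gamma$, so it passes the test. The search stops there or earlier. At the stopping value, $K\tau\le\lambda+3\tau$, and hence $\|\Delta_0\|\le2\tau\le\gamma/64$.

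**One iteration.** Let $\Delta$ be admissible and put
$$h=\|ZW\|_{2,\infty}+w\|W^\top ZW\|\le2\varepsilon .$$
From $QBW=0$ we get $QA=-Q(Z+\Delta)W(A^\top W)^{-1}$. Thus
$$\|QA\|_{2,\infty}\le2(h+\delta).\tag{7}$$
Since $W\Lambda W^\top=B-QBQ$, the next iterate has diagonal error
$$\Delta'=\mathcal D(\Delta-Q\Delta Q)-\mathcal D(QZQ)-\mathcal D(QAA^\top Q).$$

Let $p=(WW^\top)_{ii}$. Then $Q_{ii}=1-p$ and $\sum_{j\ne i}Q_{ij}^2=p(1-p)$. So the $i$th entry of the first term has absolute value at most
$$[1-(1-p)^2+p(1-p)]\,\delta=[1-(1-p)(1-2p)]\,\delta\le(1-\gamma/2)\delta .$$
The second term has norm at most $2h$, because $Z_{ii}=0$. By (7), the third has norm at most $8h^2+8\delta^2$. Therefore
$$\|\Delta'\|\le(1-\gamma/4)\delta+3h.\tag{8}$$
As $h\le2\varepsilon$, admissibility is preserved and $\|\Delta_t\|\le e^{-\gamma t/4}+24\varepsilon/\gamma$. With (5), this proves (a).

**Row-wise bound.** By (5),
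$$\|W^\top F\|+\|W^\top ZW\|\le8\theta+8\varepsilon\delta .$$
Combine this with (6), (7) and $QU=(QA-QF)\Sigma^{-1}$ to obtain
$$h\lesssim\alpha+w\theta+\varepsilon\delta,\qquad \|QU\|_{2,\infty}\lesssim\alpha+w\theta+\delta .$$
The identity $W(W^\top U)=U-QU$ gives $w\le2\rho+2\|QU\|_{2,\infty}$. Since $\theta$ is small, we can absorb the term $w\theta$ and conclude that $w\lesssim\rho+\alpha+\delta$. Hence $w\theta\lesssim\rho\theta+\alpha+\varepsilon\delta$, and
$$h\lesssim\alpha+\rho\theta+\varepsilon\delta .$$
Now (8) becomes $\|\Delta'\|\le(1-\gamma/8)\delta+C(\alpha+\rho\theta)$. It follows that
$$\|\Delta_t\|\lesssim e^{-\gamma t/8}+(\alpha+\rho\theta)/\gamma .$$

Finally, let $R$ be the orthogonal polar factor of $W^\top U$. Since $1-\cos\phi\le\sin^2\phi$ for each principal angle $\phi$, we have $\|R-W^\top U\|\le\|WW^\top-P\|^2$. Therefore
$$\|WR-U\|_{2,\infty}\le\|QU\|_{2,\infty}+16w(\varepsilon+\delta)^2\lesssim\alpha+\rho\theta+\delta .$$
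Taking $\Delta=\Delta_t$ proves (b). ∎

To verify (6) we use a leave-one-out comparison in the spirit of [AFWZ]. The null vector (3) keeps it free of $\kappa$.

**Lemma 7.** Assume (4). Fix $i$, put $J=I-e_ie_i^\top$, and let $W^{(i)}$ be the top $r$ eigenvectors of $B^{(i)}=J(M+Z)J$. For every admissible $\Delta$,
$$\|e_i^\top ZW\|\le\|e_i^\top ZW^{(i)}\|+12\varepsilon(\delta+\varepsilon w).$$

*Proof.* Put $Q'=I-W^{(i)}W^{(i)\top}$. The matrix $JMJ$ is positive semidefinite with rank at most $r$. Weyl's inequality gives $\|Q'B^{(i)}\|\le\varepsilon$, and so $\|Q'JMJ\|\le2\varepsilon$.

The vector $x$ in (3) satisfies $Me_i=-MJx$ and $\|Jx\|\le1$. Hence $\|Q'J(M+Z)e_i\|\le3\varepsilon$.

Multiplying $W\Lambda=BW$ by $Q'J$ gives
$$(Q'JW)\Lambda=Q'B^{(i)}(Q'JW)+Q'J(M+Z)e_i\,e_i^\top W+Q'J\Delta W .$$
Thus $(\frac12-\varepsilon)\|Q'JW\|\le3\varepsilon w+\delta$. Since $Z_{ii}=0$, we have $e_i^\top Z=e_i^\top ZJ$, so
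$$\|e_i^\top ZW\|\le\|e_i^\top ZW^{(i)}\|+\varepsilon\|Q'JW\|.$$
The claim follows. ∎

## 4. Proofs of Theorems 1 and 2

The next lemma uses standard net and decoupling arguments; see [Ve].

**Lemma 8.** Assume (SG). Let $L\in\mathbb R^{n\times p}$ with $p\le n$, $H,H'\in\mathbb R^{m\times q}$, and a symmetric $\Omega\in\mathbb R^{m\times m}$ be deterministic. For any fixed constant $K$, each of the following holds with probability at least $1-e^{-K\ell}$, with constants depending on $K$:

(i) $\|L^\top EH\|\lesssim\omega\|L\|\|H\|\sqrt{p+q+\ell}$;

(ii) $\|L^\top\mathcal H(E\Omega E^\top)L\|\lesssim\omega^2\|L\|^2\|\Omega\|\sqrt{(p+\ell)(n+m)}$;

(iii) if $q=r$, then $\|H^\top(E^\top E-\mathbb EE^\top E)H'\|\lesssim\omega^2\|H\|\|H'\|\sqrt{nk}$.

The same bounds hold for any fixed subset of the rows.

*Proof.* Normalize $\omega$ and the norms of the deterministic matrices to one. The unit sphere of $\mathbb R^p$ has a $1/4$-net of size at most $9^p$, so scalar tail bounds and a union bound suffice.

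For (i), the variable $x^\top Ey$ is 1-sub-Gaussian when $\|x\|,\|y\|\le1$. For (iii), apply Bernstein's inequality to the independent sub-exponential variables $\langle E_i,x\rangle\langle E_i,y\rangle$, and use $k\le2n$.

For (ii), fix $\|x\|\le1$ and let $I$ be a uniformly random subset of the rows. Put $\xi=\sum_{i\in I}x_iE_i$ and $\xi'=\sum_{i\notin I}x_iE_i$. Then
$$x^\top\mathcal H(E\Omega E^\top)x=4\,\mathbb E_I\langle\xi,\Omega\xi'\rangle .$$
Given $I$, the vectors $\xi,\xi'$ are independent and 1-sub-Gaussian. For an independent $g\sim N(0,I_m)$ and $|s|\le1/2$,
$$\mathbb Ee^{s\langle\xi,\Omega\xi'\rangle}\le\mathbb Ee^{s^2\|\xi'\|^2/2}=\mathbb Ee^{s\langle g,\xi'\rangle}\le\mathbb Ee^{s^2\|g\|^2/2}\le e^{ms^2}.$$
By Jensen's inequality and a Chernoff bound, the quadratic form is $O(\sqrt{mu}+u)$ with probability at least $1-2e^{-u}$. Take $u=C(p+\ell)\lesssim n$. ∎

We apply this lemma $O(n^2)$ times in all. Since $\ell\ge\log n$ and $n\ge3$, a large absolute $K$ makes the total failure probability at most $\frac12e^{-10\ell}$. With $\sigma=1$ and $\zeta\le1$ we have
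$$\omega\sqrt n\le\zeta,\qquad \omega^2\sqrt{n+m}\le\nu .$$

**Proof of Theorem 1.** Lemma 8 gives
$$\|F\|+\|Z\|\lesssim\zeta,\qquad \|E\|\lesssim\omega\sqrt{n+m},\qquad \|F\|_{2,\infty}+\|U^\top F\|+\|U^\top ZU\|\lesssim\sqrt k\,\nu.\tag{9}$$
The matrix $B^{(i)}$ does not depend on $E_i$, and
$$e_i^\top ZW^{(i)}=E_i^\top\big(\Pi E^\top JW^{(i)}\big).$$
The factor in parentheses is independent of $E_i$ and has norm at most $\|E\|$. Applying Lemma 8(i) conditionally on the other rows gives
$$\max_i\|e_i^\top ZW^{(i)}\|\lesssim\omega^2\sqrt{k(n+m)}\le\sqrt k\,\nu .$$
By Lemma 7, Proposition 6 applies with $\varepsilon=C\zeta$, $\alpha=C\sqrt k\,\nu$ and $\theta\lesssim\sqrt k\,\nu+\zeta^2$. ∎

**Proof of Theorem 2.** Take $\rho=\sqrt{\mu r/n}$. Put $Z_0=\mathcal H(EE^\top)$, $\bar\omega=\omega\log\bar n$ and $z=C\bar\omega^2(\sqrt{nm}+n)$.

Under (ZC) and $\mu r\le n$, Lemmas 2, 3, 5 and 7 of [ZC] give the following with probability $1-O(\bar n^{-10})$, for all $0\le j\le\log\bar n$:
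$$\|F\|\le C\bar\omega\sqrt n,\qquad \|Z_0\|\le z,\qquad \|Z_0^jU\|_{2,\infty}\le C\rho z^j,\qquad \|Z_0^jF\|_{2,\infty}\le C\rho\,\bar\omega\sqrt n\,z^j .$$
These lemmas do not assume (1).

We have $Z=Z_0-\mathcal H(FF^\top)$. Take $\varepsilon=C'\zeta_{\log}$ with $C'$ large. Then (4) holds, $\|Z_0\|\le\varepsilon/2$, and
$$\|Z_0^jU\|_{2,\infty}\le\rho\varepsilon^j,\qquad \|Z_0^jF\|_{2,\infty}\le\rho\varepsilon^{j+1}\qquad\text{for all }j\ge0 .$$
For $j>\log\bar n$, this follows from the operator norm bounds and $2^{-j}\le\bar n^{-1/2}\le\rho$.

Let $\Delta$ be admissible. The eigenvalue equation reads $W=Z_0W\Lambda^{-1}+S$, where
$$S=\big(M-FF^\top+\Delta+\mathcal D(FF^\top)\big)W\Lambda^{-1}.$$
The matrix $MW\Lambda^{-1}=W-(Z+\Delta)W\Lambda^{-1}$ has norm at most 2, and its columns lie in the range of $A$. Since $\sigma_r(U+F\Sigma^{-1})\ge1/2$, it equals $(U+F\Sigma^{-1})C_1$ for a matrix $C_1$ with $\|C_1\|\le4$. Hence
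$$S=UC_1+FC_2+S',\qquad \|C_2\|\le5,\qquad \|S'\|\le2(\delta+\rho^2\varepsilon^2).$$
Expanding $W=\sum_{j\ge0}Z_0^jS\Lambda^{-j}$ gives
$$\|Z_0W\|_{2,\infty}\le\sum_{j\ge0}2^j\varepsilon^{j+1}(5\rho+2\delta)\le10\rho\varepsilon+4\varepsilon\delta .$$
Also $\|(Z-Z_0)W\|_{2,\infty}\le\|F\|_{2,\infty}\|F\|\le\rho\varepsilon^2$. So (6) holds with $\alpha=11\rho\varepsilon$. Apply Proposition 6 with $\theta\le2\varepsilon$. ∎

## 5. Proof of Theorem 3

Algorithm B uses disjoint groups of rows as instrumental variables, a classical idea in factor analysis [Ma]. Here $O(\cdot)$ denotes a matrix bounded in operator norm. We work on the event (9).

**Step 1: the selected partition is balanced.** For a random partition, $U_a^\top U_a$ is a sum of independent positive semidefinite matrices of norm at most $\rho^2$, and its mean is $I/4$. The matrix Chernoff bound [Tr] gives
$$\mathbb P\Big(\min_a\lambda_r(U_a^\top U_a)<\tfrac15\Big)\le4r\,e^{-1/(200\rho^2)}\le\tfrac12 .$$
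So, except with probability $2^{-20\ell}\le\frac12e^{-10\ell}$, some sampled partition has $\min_a\lambda_r(U_a^\top U_a)\ge1/5$.

By Proposition 6(a) and (5), $\|\hat U\hat U^\top-P\|\le4(\varepsilon+1/256)\le1/60$. Comparing principal submatrices shows that $\lambda_r(\hat U_a^\top\hat U_a)$ and $\lambda_r(U_a^\top U_a)$ differ by at most $1/60$ for every block. The selected partition therefore satisfies
$$U_a^\top U_a\succeq I/6\qquad(a=1,\dots,4).\tag{10}$$
The sampled partitions are independent of $E$. It suffices to analyse a fixed partition satisfying (10), and then take a union bound over the sample.

**Step 2: the instruments.** By (10), $X_a$ has the same row space as $X$, and $\sigma_r(X_a)\ge1/\sqrt6$. Its leverage scores are at most $6\rho^2\le1/4$. Up to a rotation of $V$, the matrices $F$ and $Z$ of this subproblem are submatrices of the original ones.

Proposition 6(a) and (5) thus apply to $Y_a$. They show that $K_a=A_a^\top W_a$ satisfies $\sigma_r(K_a)\ge1/5$. Define
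$$J_a=\Sigma K_a,\qquad L_a=W_aJ_a^{-1},\qquad H_a=\hat V_aJ_a^{-1}=V\Sigma^{-1}+\Pi E_a^\top L_a .$$
Then
$$Y\hat V_a=(U+EH_a)J_a,\qquad \|L_a\|\le5,\qquad \omega\|H_a\|\lesssim\nu .$$
Setting $H_a=0$ wherever it is undefined makes it a function of $E_a$ alone. For $b\ne a$, Lemma 8(i), applied conditionally on $E_a$, gives
$$\|E_bH_a\|_{2,\infty}+\|U_b^\top E_bH_a\|\lesssim\sqrt k\,\nu.\tag{11}$$

**Step 3: cross products.** Let $a,a',b$ be distinct, and put $\Omega_b=\mathbb EE_b^\top E_b$. By (SG), $\|\Omega_b\|\le n\omega^2$. Lemma 8(iii), applied conditionally on $E_a$ and $E_{a'}$, gives
$$H_a^\top E_b^\top E_bH_{a'}=H_a^\top\Omega_bH_{a'}+O(\sqrt{nk}\,\nu^2).$$
The remainder is $O(\sqrt k\,\nu)$. Expanding the main term,
$$\|H_a^\top\Omega_bH_{a'}\|\lesssim\|\Omega_b\|+\|E\Pi\Omega_bV\|+\|E_a\Pi\Omega_b\Pi E_{a'}^\top\| .$$
Since $a\ne a'$, the last matrix is a submatrix of $\mathcal H(E\Pi\Omega_b\Pi E^\top)$. By Lemma 8(i) and (ii), the last two terms are $O(\zeta n\omega^2)$.

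Put $\vartheta=\sqrt k\,\nu+n\omega^2\lesssim\zeta$. Together with (11), we have shown
$$\Gamma_b^{a,a'}=J_a^\top\big(U_b^\top U_b+O(\vartheta)\big)J_{a'}.\tag{12}$$

**Step 4: alignment and normalization.** By (10) and (12), $T_a$ is well defined and $J_aT_a=(I+O(\vartheta))J_1$. Since $\sum_bU_b^\top U_b=I$, another use of (12) gives
$$\Gamma=J_1^\top(I+\Xi)J_1,\qquad \Xi=\Xi^\top,\quad \|\Xi\|\lesssim\vartheta .$$
Hence $R=(I+\Xi)^{1/2}J_1\Gamma^{-1/2}$ is orthogonal. The possibly ill-conditioned matrices $J_a$ cancel exactly:
$$\check U_bR^\top=(U_b+E_bH_{b+1})\big(I+O(\vartheta)\big).$$
By (11), $d(\check U,U)\lesssim\sqrt k\,\nu+\rho\vartheta\lesssim\sqrt k\,\nu+\rho n\omega^2$. ∎

## 6. Proof of Theorem 4

The upper bound in (a) follows from Theorem 3 with $\ell=\log n$, together with $d(0,U)\le\rho$. We prove the lower bounds.

**A family of subspaces.** The hypotheses of (a) imply that $n/r$ exceeds a large constant. Put $q=\lfloor n/2\rfloor$. Choose $U_*\in\mathbb R^{(n-q)\times r}$ with orthonormal columns, first row $\rho e_1^\top$, and $\|U_*\|_{2,\infty}=\rho$. For example, give the columns disjoint supports of size $\lfloor(n-q)/r\rfloor$, and make each constant on its support apart from the prescribed entry.

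For $S\in\mathbb R^{q\times r}$ with $\|S\|\le1$ and $\|S\|_{2,\infty}\le\rho$, define
$$U_S=\begin{pmatrix}U_*\\ S\end{pmatrix}(I+S^\top S)^{-1/2},\qquad P_S=U_SU_S^\top .$$
Then $\|U_S\|_{2,\infty}\le\rho$. Inside $\operatorname{range}(U_*)\oplus\mathbb R^q$, the complement of $U_{S'}$ has the orthonormal basis $\binom{-U_*S'^\top}{I}(I+S'S'^\top)^{-1/2}$. Therefore
$$\|P_S-P_{S'}\|_F^2=2\,\|(I+S'S'^\top)^{-1/2}(S-S')(I+S^\top S)^{-1/2}\|_F^2,$$
and so
$$\tfrac12\|S-S'\|_F^2\le\|P_S-P_{S'}\|_F^2\le2\|S-S'\|_F^2.\tag{13}$$

**A Gaussian prior.** As in [CZ], we randomize the right factor. Let $X=(2\sigma/\sqrt m)U_S\Phi$, where $\Phi\in\mathbb R^{r\times m}$ is standard Gaussian. Since $m\ge Cr$, we have $\sigma_r(X)\ge\sigma$ with probability at least $0.99$.

Let $E$ have independent $N(0,\omega^2)$ entries. The columns of $Y$ are then independent $N(0,\omega^2(I+hP_S))$ vectors, where $h=4\sigma^2/(m\omega^2)$. The Kullback–Leibler divergence between two such laws is
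$$\frac{mh^2}{4(1+h)}\|P_S-P_{S'}\|_F^2\le\frac{16\|S-S'\|_F^2}{\nu^2}.\tag{14}$$

Suppose $N\ge16$ choices of $S$ have pairwise divergences at most $\frac14\log N$. By Fano's inequality, every test between them has average error at least $1/2$. Hence $\mathfrak R$ is at least half of their minimum separation in $d$.

**The term $\sqrt r\,\nu$.** By Lemma 8(i), at least half of all $q\times r$ sign matrices have norm at most $C\sqrt n$. By Hoeffding's inequality, a Hamming ball of radius $qr/4$ contains at most a fraction $e^{-qr/8}$ of all sign matrices. Greedy selection gives $N\ge\frac12e^{qr/8}$ matrices $\Theta$ of norm at most $C\sqrt n$, any two differing in more than $qr/4$ entries.

Take $S=c_1\nu\Theta$ with $c_1$ small. The constraints on $S$ hold because $\zeta\le c$ and $\rho^2\ge r/n$. By (14), the divergences are at most $64c_1^2qr\le\frac14\log N$. By (13),
$$d(U_S,U_{S'})\ge\frac{\|P_S-P_{S'}\|_F}{2\sqrt n}\gtrsim\sqrt r\,\nu .$$

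**The term $\min\{\rho,\sqrt{\log n}\,\nu\}$.** Take $S=s\,e_ie_1^\top$ for $i=1,\dots,q$, where $s=\min\{\rho,c_1\sqrt{\log n}\,\nu\}$. The divergences are at most $32c_1^2\log n\le\frac14\log q$. Rotations preserve row norms, so the separation is at least $s/\sqrt{1+s^2}\ge s/\sqrt2$.

**The term $\rho n\omega^2/\sigma^2$.** Let $g$ be uniform on $\{\pm1\}^q$. Put $S=(\omega/\sigma)ge_1^\top$, which satisfies the constraints, and let
$$Y=\sigma\begin{pmatrix}U_*\\ S\end{pmatrix}\begin{pmatrix}I_r&0\end{pmatrix}.$$
This law has two descriptions within the class:

* The signal is the matrix obtained by setting $S=0$, and the noise has independent entries equal to $0$ or $\pm\omega$.
* The law is a mixture over $g$ of noiseless models with signal $Y$ and subspace $U_S$.

The first row of the basis has norm $\rho$ in the first description and $\rho(1+q\omega^2/\sigma^2)^{-1/2}$ in the second. An estimator that succeeds with probability $0.9$ throughout the class succeeds for both descriptions simultaneously with positive probability. Hence
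$$2\mathfrak R\ge\rho\big(1-(1+q\omega^2/\sigma^2)^{-1/2}\big)\gtrsim\rho n\omega^2/\sigma^2 .$$
This construction uses the fact that $V$ is unrestricted. The three bounds together prove (a).

**Part (b).** Let the first columns of $U$ and $U'$ be
$$\sqrt{\tfrac12+\gamma}\,e_1+\sqrt{\tfrac12-\gamma}\,e_2\qquad\text{and}\qquad\sqrt{\tfrac12-\gamma}\,e_1+\sqrt{\tfrac12+\gamma}\,e_2 .$$
For $2\le j\le r$, let the $j$th column of both be $(e_{2j-1}+e_{2j})/\sqrt2$. Then
$$UU^\top-U'U'^\top=\operatorname{diag}(2\gamma,-2\gamma,0,\dots,0).$$

Use the same Gaussian prior, with independent Gaussian noise entries. The hypothesis says $2\gamma h\le1$. Under $U$, give row 1 the noise variance $\omega^2(1-2\gamma h)$. Under $U'$, give that variance to row 2. All other variances are $\omega^2$.

The two laws of $Y$ are identical, and each prior lies in the class with probability at least $0.99$. Comparing first-row norms gives
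$$2\mathfrak R\ge d(U,U')\ge\sqrt{\tfrac12+\gamma}-\sqrt{\tfrac12-\gamma}\ge\gamma .\qquad∎$$

## References

* [AFWZ] E. Abbe, J. Fan, K. Wang, Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. *Ann. Statist.* 48 (2020).
* [ALP] J. Agterberg, Z. Lubberts, C. Priebe. Entrywise estimation of singular vectors of low-rank matrices with heteroskedasticity and dependence. arXiv:2105.13346.
* [CLCPC] C. Cai, G. Li, Y. Chi, H. V. Poor, Y. Chen. Subspace estimation from unbalanced and incomplete data matrices: $\ell_{2,\infty}$ statistical guarantees. *Ann. Statist.* 49 (2021).
* [CZ] T. T. Cai, A. Zhang. Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. *Ann. Statist.* 46 (2018).
* [LS] C. Li, A. Shkolnik. On minimum trace factor analysis: an old song sung to a new tune. arXiv:2402.02459.
* [LWW] F. Liu, K. Wang, W. Wang. Geometric bias in eigenspace perturbation under random heterogeneous noise. arXiv:2606.11263.
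* [Ma] A. Madansky. Instrumental variables in factor analysis. *Psychometrika* 29 (1964).
* [SCPW] J. Saunderson, V. Chandrasekaran, P. Parrilo, A. Willsky. Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting. *SIAM J. Matrix Anal. Appl.* 33 (2012).
* [Tr] J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
* [Ve] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
* [YCF] Y. Yan, Y. Chen, J. Fan. Inference for heteroskedastic PCA with missing data. arXiv:2107.12365.
* [YL] H. Yan, K. Levin. Coherence-free entrywise estimation of eigenvectors in low-rank signal-plus-noise matrix models. NeurIPS 2024; arXiv:2410.24195.
* [ZC] Y. Zhou, Y. Chen. Deflated HeteroPCA: overcoming the curse of ill-conditioning in heteroskedastic PCA. arXiv:2303.06198. Numbering follows the October 2024 revision.
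* [ZCW] A. Zhang, T. T. Cai, Y. Wu. Heteroskedastic PCA: algorithm, optimality, and applications. *Ann. Statist.* 50 (2022).
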